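\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Unitarizability and rapid decay]{Unitarizability and rapid decay for locally compact groups}
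\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixmier's problem asks whether a locally compact group must be amenable if all its uniformly bounded Hilbert space representations are similar to unitary ones. It was recently solved for discrete groups. We give a positive answer for all locally compact groups with the rapid decay property. If such a group is not amenable, then it has non-unitarizable representations with bound arbitrarily close to one.

The proof uses no geometry and no structure theory. From the logarithm of a positive superharmonic function we build operators that almost commute with the regular representation. These yield a convolution inequality that holds in every unimodular, $\sigma$-compact, unitarizable group.

Together with the discrete case, our theorem solves the problem for all groups built from discrete, amenable and rapid decay groups by extensions and open unions. We do not solve it for arbitrary locally compact groups, and we show by example that the regular representation alone cannot do so.
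\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hilbert space representation that is similar to a unitary representation is uniformly bounded. For amenable groups the converse holds, and it has been asked since 1950 whether this characterizes amenability. For discrete groups the answer is now known. For non-discrete locally compact groups, the classical constructions of non-unitarizable representations depend on particular geometries. This paper has three aims:
\begin{enumerate}
\item Solve the problem for locally compact groups with the rapid decay property.
\item Give a general construction of operators that almost commute with the regular representation, and use it to bound convolution norms on unitarizable groups from below.
\item Extend the solution to groups assembled from simpler pieces, and identify what is left of the general problem.
\end{enumerate}
The next three subsections describe the results.

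\subsection{Dixmier's problem}

\begin{definition}
A strongly continuous representation $\pi$ of a locally compact group $G$ by invertible operators on a Hilbert space is \emph{uniformly bounded} if $|\pi|:=\sup_{g}\|\pi_g\|$ is finite. It is \emph{unitarizable} if there is an invertible operator $S$ such that every $S\pi_gS^{-1}$ is unitary. The group $G$ is \emph{unitarizable} if all its uniformly bounded representations are.
\end{definition}

Mahlon Day \cite{Day} and Jacques Dixmier \cite{Dix} proved that amenable groups are unitarizable, and the converse has become known as Dixmier's problem; see Gilles Pisier's book \cite{Pis} for background. The first non-unitarizable group was a non-discrete one, namely $\SL(2,\R)$. This is due to Leon Ehrenpreis and Friederich Mautner \cite{EM}, and was developed further by Ray Kunze and Elias Stein \cite{KS}. Explicit constructions for free groups, based on the geometry of trees, were given in \cite{MZ} and \cite{PS}.

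Most later work concerns discrete groups. We mention the method of Marek Bo\.zejko and Gero Fendler \cite{BF}, the random forest criterion of Inessa Epstein and Nicolas Monod \cite{EpM}, and the theorem of Monod and Narutaka Ozawa on wreath products \cite{MO}. The discrete case was settled in a recent preprint.

\begin{theorem}[OpenAI \cite{OAI}]\label{discrete}
A discrete group is unitarizable if and only if it is amenable.
\end{theorem}

This does not settle the locally compact case. Unitarizability passes to open subgroups and to quotients, but these operations need not lead from a non-amenable group to a non-amenable discrete group. The closest general result we know is due to Maxime Gheysens and Monod \cite{GM}. They characterize amenability of a locally compact group $G$ by unitarizability of a suitable wreath product over $G$, rather than of $G$ itself.

We consider the class of groups introduced by Paul Jolissaint \cite{Jol}, following work of Uffe Haagerup \cite{Haa}. Write $\lambda$ for the left regular representation. A \emph{length function} is a Borel map $\ell:G\to[0,\infty)$ that is bounded on compact sets and satisfies $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le \ell(g)+\ell(h)$.

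\begin{definition}
A locally compact group $G$ has the \emph{rapid decay property} (RD) if there are a length function $\ell$ and a polynomial $P$ such that
$$
\|\lambda(f)\|\le P(r)\|f\|_2
$$
for all $r\ge0$ and all $f\in C_c(G)$ supported in $\{g:\ell(g)\le r\}$.
\end{definition}

Here is our main result. Its proof does not use Theorem \ref{discrete}.

\begin{theorem}\label{main}
Let $G$ be a locally compact group with (RD). Then the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is amenable;
\item $G$ is unitarizable;
\item for some $\epsilon>0$, every representation $\pi$ of $G$ with $|\pi|\le1+\epsilon$ is unitarizable.
\end{enumerate}
\end{theorem}

Connected semisimple Lie groups with finite centre have (RD), and so do semisimple $p$-adic algebraic groups; see \cite{CPS} and \cite{Mus}. Theorem \ref{main} treats all of these at once, in any rank, without using their representation theory. Moreover, Jolissaint \cite[Appendix]{Jol} showed that a locally compact group has (RD) whenever it contains a finitely generated cocompact lattice with (RD). As closed subgroups of amenable groups are amenable, we get the following.

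\begin{corollary}
Let $G$ be a locally compact group containing a finitely generated, non-amenable, cocompact lattice with (RD). Then $G$ is not unitarizable.
\end{corollary}

The lattice may for example be any non-elementary hyperbolic group \cite{dlH}, or any non-amenable group acting properly and cocompactly on a finite-dimensional CAT(0) cube complex \cite{CR}.

\subsection{The distance property}

We use only one consequence of unitarizability. For $A\in\Bd(L^2(G))$, put
$$
\osc(A):=\sup_{g\in G}\|\lambda_gA\lambda_g^{-1}-A\|.
$$

\begin{definition}
A locally compact group $G$ has the \emph{distance property with constant $C$} if
$$
\dist(A,\lambda(G)')\le C\osc(A)\quad\text{for all } A\in\Bd(L^2(G)).
$$
It has the \emph{distance property} if this holds for some $C<\infty$.
\end{definition}

A standard argument with triangular matrices shows that unitarizable groups have the distance property: see Proposition \ref{triangular}.

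Suppose now that $G$ is generated by a compact symmetric neighbourhood $U$ of the identity. We say that $G$ has \emph{exponential growth} if $\liminf_r|U^r|^{1/r}>1$; this holds whenever $G$ is non-amenable. Define the \emph{decay function}
\begin{equation}\label{decay}
\Lambda(r):=\sup\Big\{\frac{\|\lambda(f)\|}{\|f\|_2}\;:\;0\ne f\in C_c(G),\ \supp f\subseteq U^r\Big\},\qquad r\in\N.
\end{equation}
If $G$ has (RD), then $\Lambda$ is polynomially bounded. We deduce Theorem \ref{main} from the following quantitative statement.

\begin{theorem}\label{growth}
Let $G$ be a compactly generated locally compact group with exponential growth and the distance property. Then
$$
\log\Lambda(n)\ \ge\ \frac{(\log n)^2}{100\log\log n}
$$
for all sufficiently large $n$.
\end{theorem}

In particular, a polynomial bound on $\Lambda$ along a single unbounded sequence of radii prevents a non-amenable compactly generated group from being unitarizable.

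The proof has two steps. Let $k$ be a non-negative symmetric function, and let $h$ be a positive function with $h*k\le h$. We consider a truncation of the kernel
$$
\big(\log h(t)-\log h(s)\big)\,k(t^{-1}s).
$$
It defines an operator that can be very large. However, it changes by at most $2$ in norm if $h$ is replaced by any other function with the same property, and in particular by a translate of $h$. The distance property then leads to a convolution inequality (Theorem \ref{key}).

That inequality gains a factor that is only linear in the radius, while (RD) allows polynomial losses of any degree. The second step is to apply it to a function that almost attains the supremum in \eqref{decay}. The two polynomial factors then cancel.

Several ingredients have precedents. Producing derivations by modifying an invariant kernel in a non-invariant way goes back to \cite{BF}. The bound involving two superharmonic functions is a Schur test, and is closely related to the construction of Hardy weights from pairs of supersolutions by Baptiste Devyver, Martin Fraas and Yehuda Pinchover \cite{DFP}. The selection of a scale at which a polynomially bounded function grows slowly is familiar from proofs of Gromov's theorem on polynomial growth, such as \cite{Kle}.

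\subsection{Extensions, and the limits of the method}

We show that unitarizability passes to closed normal subgroups of second countable groups. This lets us combine Theorems \ref{discrete} and \ref{main}.

\begin{theorem}\label{class}
Let $\mathcal D$ be the smallest class of second countable locally compact groups that contains the amenable groups, the discrete groups and the groups with (RD), and that is closed under extensions and under unions of increasing sequences of open subgroups. A group in $\mathcal D$ is unitarizable if and only if it is amenable.
\end{theorem}

The class $\mathcal D$ contains all second countable almost connected groups, and all the elementary totally disconnected groups of Phillip Wesolek \cite{Wes}.

We do not solve Dixmier's problem for all locally compact groups, and the distance property is too weak for that purpose: the non-amenable group $\R^2\rtimes\SL(2,\Z)$ has it (Proposition \ref{example}). Some hypothesis such as (RD) is therefore needed in any argument that uses only this property.

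\subsection{Outline of the paper}

In Section \ref{sec:distance} we relate the distance property to unitarizability and discuss the example just mentioned. In Section \ref{sec:superharmonic} we construct our almost invariant operators and prove the convolution inequality. Section \ref{sec:growth} contains the proof of Theorem \ref{growth}. In Section \ref{sec:permanence} we establish permanence properties, and deduce Theorems \ref{main} and \ref{class}. Section \ref{sec:questions} reduces the remaining problem to a class of characteristically simple groups and lists some questions.

\subsection{Conventions and notation}\label{sec:conventions}

Groups carry a fixed left Haar measure, and $|E|$ is the measure of a set $E$. Representations are strongly continuous. A representation $\pi$ is unitarizable if and only if there are an operator $T$ and a constant $c\ge1$ such that
\begin{equation}\label{form}
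c^{-1}\le T\le c\quad\text{and}\quad \pi_g^*T\pi_g=T\ \text{ for all } g\in G.
\end{equation}
The restriction of a unitarizable representation to a closed invariant subspace is again unitarizable.

We write $(\lambda_g\xi)(s)=\xi(g^{-1}s)$ and $\lambda(f)\xi=f*\xi$. For a function $f$ on $G$ we put $\check f(g):=f(g^{-1})$, and we call $f$ \emph{symmetric} if $\check f=f$. Powers of functions are convolution powers.

Let $G$ be unimodular and let $a\in C_c(G)$ be real-valued. Then both operators $\xi\mapsto a*\xi$ and $\xi\mapsto\xi*a$ on $L^2(G)$ have norm $\|\lambda(a)\|$. The adjoint of each is convolution by $\check a$ on the same side. We use these facts without further comment.

\section{The distance property}\label{sec:distance}

In this section we show that the distance property follows from unitarizability, and that it does not imply amenability. The second fact is not needed for the main results.

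\subsection{Derivations and unitarizability}

The next result is a version of a well-known argument; compare \cite{BF} and \cite{Pis}.

\begin{proposition}\label{triangular}
Let $G$ be a locally compact group without the distance property, and let $\epsilon>0$. Then $G$ has a non-unitarizable representation $\pi$ with $|\pi|\le1+\epsilon$.
\end{proposition}

\begin{proof}
For each $n\in\N$ choose $A_n\in\Bd(L^2(G))$ with $\osc(A_n)\le\epsilon$ and $\dist(A_n,\lambda(G)')\ge n$. On $\Hi:=\bigoplus_nL^2(G)$ define
$$
\sigma_g:=\bigoplus_n\lambda_g\quad\text{and}\quad\delta(g):=\bigoplus_n(\lambda_gA_n-A_n\lambda_g).
$$
Then $\|\delta(g)\|\le\epsilon$ and $\delta(gh)=\delta(g)\sigma_h+\sigma_g\delta(h)$. The map $\delta$ is strongly continuous, being a uniformly bounded direct sum of strongly continuous maps. Hence
$$
\pi_g:=\begin{pmatrix}\sigma_g&\delta(g)\\0&\sigma_g\end{pmatrix}
$$
defines a representation on $\Hi\oplus\Hi$ with $|\pi|\le1+\epsilon$.

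Suppose that $\pi$ is unitarizable. Then the invariant subspace $\Hi\oplus0$ has a closed invariant complement. By the closed graph theorem, this complement is $\{(-B\zeta,\zeta):\zeta\in\Hi\}$ for some bounded operator $B$. Its invariance means that $\delta(g)=\sigma_gB-B\sigma_g$ for all $g$. Let $B_n$ be the compression of $B$ to the $n$th summand of $\Hi$. Then $A_n-B_n$ commutes with $\lambda(G)$, whence $n\le\|B_n\|\le\|B\|$. This is false for large $n$.
\end{proof}

\subsection{The distance property does not imply amenability}

\begin{proposition}\label{example}
The group $G=\R^2\rtimes\SL(2,\Z)$ has the distance property with constant $2$.
\end{proposition}

\begin{proof}
Write $V=\R^2$ and $\Gamma=\SL(2,\Z)$. The group $\Gamma$ acts on the von Neumann algebra $M:=\lambda(V)'$ by $\alpha_\gamma=\mathrm{Ad}\,\lambda_\gamma$. The centre of $M$ is $\lambda(V)''\cong L^\infty(\widehat V)$. Up to a null set, $\widehat V$ is a quotient of $\SL(2,\R)$ by a closed amenable subgroup. Hence the action of $\Gamma$ on $\widehat V$ is amenable by \cite[Corollary 4.3.7]{Zim}.

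Claire Anantharaman-Delaroche \cite[Corollaire 3.7]{AD} showed that an action on a von Neumann algebra is amenable if and only if the action on its centre is. There is therefore a conditional expectation $\Phi:\ell^\infty(\Gamma,M)\to M$ onto the constant functions that is equivariant for the action $(\gamma F)(\gamma')=\alpha_\gamma(F(\gamma^{-1}\gamma'))$.

Let $A\in\Bd(L^2(G))$. The weakly closed convex hull $\mathcal K$ of $\{\lambda_gA\lambda_g^{-1}:g\in G\}$ is weakly compact and $G$-invariant, and its diameter is at most $\osc(A)$. By the Markov--Kakutani theorem, it contains an element $A_0$ of $M$. The function $F(\gamma):=\alpha_\gamma(A_0)$ is $\Gamma$-invariant, so $b:=\Phi(F)$ lies in $M^\Gamma=\lambda(G)'$. As $F$ takes its values in $\mathcal K$,
$$
\|A-b\|\le\|A-A_0\|+\|\Phi(A_0-F)\|\le2\osc(A). \qedhere
$$
\end{proof}

The group in Proposition \ref{example} is not unitarizable, as it has $\SL(2,\Z)$ as a quotient.

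\section{Almost invariant operators from superharmonic functions}\label{sec:superharmonic}

Throughout this section $G$ is unimodular and $\sigma$-compact. In Section \ref{sec:two} we construct operators of small oscillation, using no other assumption on $G$. In Section \ref{sec:key} we estimate their distance to the commutant of $\lambda(G)$.

\subsection{Pairs of superharmonic functions}\label{sec:two}

Fix a non-negative symmetric function $k\in C_c(G)$ with $\|\lambda(k)\|<1$. Right convolution by $k$ is the integral operator with kernel
$$
K(s,t):=k(t^{-1}s).
$$
Note that $K(s,t)=K(t,s)=K(gs,gt)$ for all $g,s,t\in G$.

\begin{definition}
A continuous function $h:G\to(0,\infty)$ is \emph{superharmonic} if
$$
\int_GK(s,t)h(t)\,dt\le h(s)\quad\text{for all } s\in G.
$$
\end{definition}

\begin{lemma}\label{exists}
Superharmonic functions exist, and every left translate of a superharmonic function is superharmonic.
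\end{lemma}

\begin{proof}
As $G$ is $\sigma$-compact, there is a strictly positive continuous function $h_0$ in $L^2(G)$. The series $h:=h_0+\sum_{n\ge1}h_0*k^n$ converges in $L^2(G)$, and $h=h_0+h*k$ almost everywhere. The right hand side is continuous and strictly positive, and we take it as our representative of $h$. Then $h*k\le h$ everywhere. The second statement follows from the invariance of $K$.
\end{proof}

\begin{lemma}\label{schur}
Let $h_1$ and $h_2$ be superharmonic, and put $v:=\log(h_1/h_2)$. Then the kernel $|v(s)-v(t)|K(s,t)$ defines an operator of norm at most $2$ on $L^2(G)$.
\end{lemma}

\begin{proof}
Let $\xi,\eta\in L^2(G)$ be non-negative. We have
$$
e^{v(s)-v(t)}=\frac{h_1(s)}{h_1(t)}\cdot\frac{h_2(t)}{h_2(s)}.
$$
The Cauchy--Schwarz inequality therefore gives
\begin{multline*}
\iint e^{(v(s)-v(t))/2}K(s,t)\xi(t)\eta(s)\,ds\,dt\\
\le\Big(\iint\frac{h_1(s)}{h_1(t)}K(s,t)\xi(t)^2\,ds\,dt\Big)^{1/2}\Big(\iint\frac{h_2(t)}{h_2(s)}K(s,t)\eta(s)^2\,ds\,dt\Big)^{1/2}.
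\end{multline*}
Integrate first over $s$ in the first factor, and first over $t$ in the second. As $K$ is symmetric and both functions are superharmonic, the product is at most $\|\xi\|_2\|\eta\|_2$. Interchanging $h_1$ and $h_2$ gives the same bound for $-v$. It remains to note that $|a|\le e^{a/2}+e^{-a/2}$ for all real $a$.
\end{proof}

For $\tau>0$, let $\psi_\tau(a):=\max\{-\tau,\min\{a,\tau\}\}$. This function is odd and $1$-Lipschitz. Given a superharmonic function $h$, let $A_{h,\tau}$ be the integral operator with kernel
$$
\psi_\tau\big(\log h(t)-\log h(s)\big)K(s,t).
$$
The kernel is real and antisymmetric, and its absolute value is at most $\tau K$. In particular $A_{h,\tau}$ is bounded. The point of the next proposition is that the estimate does not depend on $\tau$, $k$ or $h$.

\begin{proposition}\label{oscillation}
We have $\osc(A_{h,\tau})\le2$.
\end{proposition}

\begin{proof}
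Fix $g\in G$ and let $h'(s):=h(g^{-1}s)$, which is superharmonic by Lemma \ref{exists}. Invariance of $K$ gives $\lambda_gA_{h,\tau}\lambda_g^{-1}=A_{h',\tau}$. Put $v:=\log(h'/h)$. As $\psi_\tau$ is $1$-Lipschitz, the kernel of $A_{h',\tau}-A_{h,\tau}$ is bounded in absolute value by $|v(s)-v(t)|K(s,t)$. Now apply Lemma \ref{schur}.
\end{proof}

\subsection{A convolution inequality}\label{sec:key}

The following theorem is the only place where the proof of Theorem \ref{growth} uses the distance property.

\begin{theorem}\label{key}
Let $G$ be a unimodular, $\sigma$-compact, locally compact group having the distance property with constant $C$. Let $\xi,z,k\in C_c(G)$ be non-negative, with $z$ and $k$ symmetric, and put $\eta:=z*\xi$. Then for every $\tau>0$,
\begin{equation}\label{keyineq}
\ip{\xi*k}{\eta}\ \le\ \|\lambda(k)\|\Big(\frac{2C}{\tau}\|\xi\|_2\|\eta\|_2+2e^{\tau}\|\xi\|_1\|\eta\|_\infty\Big).
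\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove the inequality with the factor $\|\lambda(k)\|$ omitted, under the assumption that $\|\lambda(k)\|<1$. Indeed, one can then apply this to $k/\beta$ for $\beta>\|\lambda(k)\|$, and let $\beta$ decrease to $\|\lambda(k)\|$. Choose a superharmonic function $h$ and write $A:=A_{h,\tau}$. We estimate $\ip{A\xi}{\eta}$ from both sides.

For the upper bound, let $b\in\lambda(G)'$. The operator $\lambda(z)$ is self-adjoint and commutes with $b$, so
$$
\ip{b\xi}{\eta}=\ip{\lambda(z)b\xi}{\xi}=\ip{b\eta}{\xi}.
$$
On the other hand, $\ip{A\eta}{\xi}=-\ip{A\xi}{\eta}$, as $\xi$ and $\eta$ are real and the kernel of $A$ is antisymmetric. Hence
$$
2\ip{A\xi}{\eta}=\ip{(A-b)\xi}{\eta}-\ip{(A-b)\eta}{\xi}\le2\|A-b\|\,\|\xi\|_2\|\eta\|_2.
$$
Taking the infimum over $b$, the distance property and Proposition \ref{oscillation} give
\begin{equation}\label{upper}
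\ip{A\xi}{\eta}\le2C\|\xi\|_2\|\eta\|_2.
\end{equation}

For the lower bound, let $E:=\{(s,t):h(t)\le e^\tau h(s)\}$. Outside $E$ the kernel of $A$ equals $\tau K$, and on $E$ it is at least $-\tau K$. Therefore
$$
\ip{A\xi}{\eta}\ge\tau\ip{\xi*k}{\eta}-2\tau\iint_EK(s,t)\xi(t)\eta(s)\,ds\,dt.
$$
For each fixed $t$, superharmonicity gives
$$
\int_G1_E(s,t)K(s,t)\,ds\le\frac{e^\tau}{h(t)}\int_GK(s,t)h(s)\,ds\le e^\tau.
$$
It follows that
\begin{equation}\label{lower}
\ip{A\xi}{\eta}\ge\tau\ip{\xi*k}{\eta}-2\tau e^\tau\|\xi\|_1\|\eta\|_\infty.
\end{equation}
Combining \eqref{upper} with \eqref{lower} and dividing by $\tau$ completes the proof.
\end{proof}

\begin{remark}
To see the size of the gain, let $G$ be a countable discrete group with the distance property, and let $S$ be a finite symmetric subset with at least two elements. Taking $\xi=\delta_e$, $z=k=1_S$ and $\tau=\frac14\log|S|$ in \eqref{keyineq} gives
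$$
\|\lambda(1_S)\|\ge c\,|S|^{1/2}\log|S|,
$$
where $c>0$ depends only on $C$. This already rules out non-abelian free groups. It does not contradict (RD), which is why we need a better choice of $\xi$ below.
\end{remark}

\section{Growth of the decay function}\label{sec:growth}

In this section we prove Theorem \ref{growth}. Throughout, $G$ is generated by a compact symmetric neighbourhood $U$ of the identity. We fix a non-negative symmetric function $\theta\in C_c(G)$ with $\supp\theta\subseteq U$ and $\int\theta=1$.

\subsection{Preliminary estimates}

The first two lemmas are standard. The second is essentially the observation of Ronghui Ji and Larry Schweitzer \cite{JS} that (RD) implies unimodularity.

\begin{lemma}\label{volume}
There is a constant $L$ such that $|U^{r+1}|\le L|U^r|$ for all $r\ge1$. If $G$ is not amenable, then it has exponential growth.
\end{lemma}

\begin{proof}
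By compactness, $U^2\subseteq FU$ for some finite set $F$. Then $U^{r+1}\subseteq FU^r$, so we may take $L$ to be the cardinality of $F$.

If $G$ does not have exponential growth, then for each $\delta>0$ there is $r$ with $|U^{r+1}|\le(1+\delta)|U^r|$. It follows that $|gU^r\triangle U^r|\le2j\delta|U^r|$ for all $g\in U^j$. Every compact set lies in some $U^j$, so $G$ satisfies F\o lner's condition.
\end{proof}

\begin{lemma}\label{unimodular}
If $G$ is not unimodular, then $\Lambda$ grows exponentially.
\end{lemma}

\begin{proof}
Let $\Delta$ be the modular function, and choose $g\in U$ with $\Delta(g)>1$. The function $f_n(s):=\theta(sg^{-n})$ is supported in $U^{n+1}$. It satisfies
$$
\lambda(f_n)=\Delta(g)^n\lambda(\theta)\lambda_{g^n}\quad\text{and}\quad\|f_n\|_2=\Delta(g)^{n/2}\|\theta\|_2.
$$
Hence $\Lambda(n+1)\ge\Delta(g)^{n/2}\|\lambda(\theta)\|/\|\theta\|_2$.
\end{proof}

For the rest of this section we may thus assume that $G$ is unimodular. It will be convenient to work with functions that have been smoothed on both sides.

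\begin{definition}
For $r\ge3$, let $\Ps_r$ be the set of non-zero functions that are supported in $U^r$ and have the form $\theta*f*\theta$ with $0\le f\in C_c(G)$. Put
$$
\Lambda_0(r):=\sup_{a\in\Ps_r}\frac{\|\lambda(a)\|}{\|a\|_2}.
$$
\end{definition}

The function $\Lambda_0$ is non-decreasing. As $\theta^3\in\Ps_3$, the constant $\gamma:=\Lambda_0(3)$ is positive, and
$$
\gamma\le\Lambda_0(r)\le\Lambda(r)\le|U^r|^{1/2}\quad\text{for } r\ge3.
$$
For $a\in\Ps_r$, $b\in\Ps_s$ and $R\in\N$ we have
\begin{equation}\label{closure}
\check a\in\Ps_r,\qquad a*b\in\Ps_{r+s},\qquad a*1_{U^R}*b\in\Ps_{r+R+s}.
\end{equation}

On a discrete group, non-negative functions satisfy $\|a*b\|_2\ge\|a\|_2\|b\|_2$. This fails on non-discrete groups, and the purpose of the smoothing is to provide the following substitute.

\begin{lemma}\label{sandwich}
There is $c_1>0$ such that for all $r\ge3$, all symmetric $a\in\Ps_r$ and all $R\ge5$,
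$$
\|a*1_{U^R}*a\|_2\ge c_1|U^R|^{1/2}\|a\|_2^2.
$$
\end{lemma}

\begin{proof}
Put $q:=a*a$, which is non-negative. Then
$$
\|a*1_{U^R}*a\|_2^2=\ip{1_{U^R}}{q*1_{U^R}*q}=\iint q(s)q(t)\,|U^R\cap sU^Rt|\,ds\,dt.
$$
For $s,t\in U^2$, the set $U^R\cap sU^Rt$ contains $U^{R-4}$. By Lemma \ref{volume}, the integral is therefore at least $L^{-4}|U^R|\big(\int_{U^2}q\big)^2$.

The function $1_{U^2}*\theta$ is non-negative and equals $1$ on $U$, so $1_{U^2}*\theta\ge\theta/\|\theta\|_\infty$. As $a=\theta*a'$ with $a'\ge0$, it follows that $1_{U^2}*a\ge a/\|\theta\|_\infty$. Hence
$$
\int_{U^2}q=\ip{1_{U^2}*a}{a}\ge\frac{\|a\|_2^2}{\|\theta\|_\infty},
$$
and we may take $c_1=L^{-2}\|\theta\|_\infty^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{growth}}

Assume that $G$ has exponential growth, and has the distance property with constant $C$. Choose $v>0$ such that $|U^R|\ge e^{2vR}$ for all large $R$. Suppose that
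\begin{equation}\label{assume}
\log\Lambda(n)<\frac{(\log n)^2}{100\log\log n}.
\end{equation}
We shall derive a contradiction if $n$ is large. Here and below, ``large'' means larger than a constant that depends only on $G$, $U$, $\theta$, $C$ and $v$. Put
$$
M:=\lceil(\log n)^3\rceil\quad\text{and}\quad T:=M^3.
$$
For large $n$ we have $\log\Lambda(n)\le(\log n)^2\le M$ and $\log T\le10\log\log n$.

\medskip
\noindent\emph{Step 1: choice of a scale.} Let $r_i:=T^i\lceil\sqrt n\,\rceil$, and let $J$ be the largest index with $r_J\le n$. Then $(J+1)\log T>\frac12\log n-1$, so for large $n$,
$$
J\ge\frac{\log n}{25\log\log n}.
$$
The product of the ratios $\Lambda_0(r_{i+1})/\Lambda_0(r_i)$ over $0\le i<J$ is at most $\Lambda(n)/\gamma$. By \eqref{assume}, one of them is at most $\gamma^{-1/J}n^{1/4}$. Hence for large $n$ there is an integer $r$ with
\begin{equation}\label{scale}
\sqrt n\le r,\qquad Tr\le n,\qquad \Lambda_0(Tr)\le2n^{1/4}\Lambda_0(r).
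\end{equation}

\medskip
\noindent\emph{Step 2: an almost extremal function.} Choose $f\in\Ps_r$ with $\|\lambda(f)\|=1$ and $\|f\|_2\le2/\Lambda_0(r)$. Put $p:=f*\check f$. Then $p$ is a symmetric element of $\Ps_{2r}$, and $\lambda(p)=\lambda(f)\lambda(f)^*$ is a positive operator of norm one. Moreover,
\begin{equation}\label{pnorms}
\|p\|_2\le\frac{2}{\Lambda_0(r)}\qquad\text{and}\qquad 1\le\|p\|_1\le|U^r|\,\|f\|_2^2\le e^{c_2r}.
\end{equation}
Here $c_2$ depends only on $L$, $|U|$ and $\gamma$.

For $1\le m\le M+1$, the function $p^m$ belongs to $\Ps_{2mr}$, and $2mr\le Tr\le n$. As $\|\lambda(p^m)\|=1$, this implies
\begin{equation}\label{powers}
\|p^m\|_2\ge\Lambda(n)^{-1}.
\end{equation}

\medskip
\noindent\emph{Step 3: a widely spread function on which $p$ acts with little loss.} Put $R:=M^2r$, and for $m\ge1$ define
$$
z_m:=p^m*1_{U^R}*p^m\quad\text{and}\quad N_m:=\|z_m\|_2.
$$
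Each $z_m$ is non-negative, symmetric and continuous. For large $n$ we have $4(M+1)+M^2\le T$, so \eqref{closure} shows that
\begin{equation}\label{radius}
z_m\in\Ps_{Tr}\quad\text{for } 1\le m\le M+1.
\end{equation}
As $\|\lambda(p)\|=1$, we have $N_1\le|U^R|^{1/2}$. On the other hand, Lemma \ref{sandwich} and \eqref{powers} give
\begin{equation}\label{Nlower}
N_m\ge c_1|U^R|^{1/2}\Lambda(n)^{-2}\quad\text{for } 1\le m\le M+1.
\end{equation}
If $N_{m+1}<N_m/2$ held for all $1\le m\le M$, we would get $2^M<\Lambda(n)^2/c_1$. This is false for large $n$, as $M\ge(\log n)^3$ and $\log\Lambda(n)\le(\log n)^2$. We may therefore fix $m$ with
\begin{equation}\label{stable}
1\le m\le M\quad\text{and}\quad N_m\le2N_{m+1}.
\end{equation}

\medskip
\noindent\emph{Step 4: the convolution inequality.} We apply Theorem \ref{key} with
$$
\xi:=p,\qquad z:=z_m,\qquad k:=z_{m+1},\qquad\tau:=r.
$$
Thus $\eta=z_m*p$. The terms in \eqref{keyineq} are estimated as follows. First,
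$$
\ip{\xi*k}{\eta}=\ip{z_{m+1}}{p*z_m*p}=N_{m+1}^2.
$$
Next, \eqref{radius} gives $\|\lambda(k)\|\le\Lambda_0(Tr)N_{m+1}$. By \eqref{pnorms} and \eqref{stable},
$$
\|\xi\|_2\|\eta\|_2\le\frac{2N_m}{\Lambda_0(r)}\le\frac{4N_{m+1}}{\Lambda_0(r)}.
$$
Finally, $\eta=p^m*1_{U^R}*p^{m+1}$, so
$$
\|\xi\|_1\|\eta\|_\infty\le\|p\|_1^{2m+2}\le e^{c_2(2M+2)r}.
$$
Substituting these estimates into \eqref{keyineq} and dividing by $N_{m+1}^2$, we obtain
\begin{equation}\label{final}
1\le\frac{8C}{r}\cdot\frac{\Lambda_0(Tr)}{\Lambda_0(r)}+2e^{r+c_2(2M+2)r}\,\frac{\Lambda_0(Tr)}{N_{m+1}}.
\end{equation}

By \eqref{scale}, the first term on the right is at most $16Cn^{-1/4}$. For the second term we use \eqref{Nlower}, together with $\Lambda_0(Tr)\le\Lambda(n)\le e^M$ and $|U^R|^{1/2}\ge e^{vM^2r}$. It is at most
$$
2c_1^{-1}\exp\big(3M+r+c_2(2M+2)r-vM^2r\big).
$$
As $r\ge1$ and $M\to\infty$, both bounds tend to zero as $n\to\infty$. Hence \eqref{final} is false for large $n$, and so is \eqref{assume}. \qed

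\begin{remark}
The proof uses exponential growth, but not non-amenability. For an amenable group one has $\|\lambda(f)\|=\|f\|_1$ whenever $f\ge0$, so that $\Lambda(r)$ is comparable to $|U^r|^{1/2}$. This is the reason that compactly generated amenable groups with (RD) have polynomial growth \cite{Jol,CPS}. One can view Theorem \ref{growth} as a weak form of this estimate that survives for unitarizable groups.
\end{remark}

\section{Permanence properties and applications}\label{sec:permanence}

In this section we record how unitarizability behaves under passage to subgroups and quotients, and then prove the remaining theorems from the introduction.

\subsection{Permanence properties}

Parts (i) and (ii) of the next lemma are well known.

\begin{lemma}\label{permanence}
Let $G$ be a locally compact group.
\begin{enumerate}[(i)]
\item If $G$ is unitarizable, then so is its quotient by any closed normal subgroup.
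\item If an open subgroup $H$ of $G$ has a non-unitarizable uniformly bounded representation $\pi$, then $G$ has a non-unitarizable representation $\Pi$ with $|\Pi|\le|\pi|$.
\item If $G$ is second countable and unitarizable, then so is every closed normal subgroup $H$ of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. For the other two parts we use induction of representations. Let $\pi$ be a uniformly bounded representation of $H$ on $\Hi$, and let $s:G/H\to G$ be a section. Define $\Pi$ on $L^2(G/H,\Hi)$ by
$$
(\Pi_g\xi)(x):=\pi\big(s(x)^{-1}g\,s(g^{-1}x)\big)\xi(g^{-1}x).
$$
In (ii) we use counting measure on $G/H$. In (iii) we use Haar measure and a Borel section. In both cases $\Pi$ is multiplicative and $\|\Pi_g\|\le|\pi|$.

For (ii), choose $s(H)=e$. Point stabilizers in $G/H$ are open, so $g\mapsto\Pi_g\xi$ is continuous for finitely supported $\xi$, and hence for all $\xi$. The functions supported at the point $H$ form an $H$-invariant subspace on which $H$ acts by $\pi$. Thus $\Pi$ is not unitarizable.

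For (iii), assume first that $\Hi$ is separable. The homomorphism $\Pi$ is weakly measurable, and we check that it is strongly continuous. Vectors of the form $\int f(g)\Pi_g\xi\,dg$ with $f\in C_c(G)$ have continuous orbit maps. If $\zeta$ is orthogonal to all of them, then separability gives $\Pi_g^*\zeta=0$ for almost every $g$, so $\zeta=0$. Such vectors therefore span a dense subspace, which proves continuity.

As $G$ is unitarizable, there is $c\ge1$ such that the set
$$
\mathcal T:=\{T:\ c^{-1}\le T\le c,\ \ \Pi_h^*T\Pi_h=T\text{ for all }h\in H\}
$$
is non-empty. This set is convex and weakly compact. For $h\in H$, normality shows that $\Pi_h$ is multiplication by the function $x\mapsto\pi(s(x)^{-1}hs(x))$. Hence $\mathcal T$ is preserved by conjugation with the unitaries in $L^\infty(G/H)$. By the Markov--Kakutani theorem, some $T\in\mathcal T$ commutes with $L^\infty(G/H)$. This operator is given by a measurable field $(T_x)$ of operators on $\Hi$.

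For almost every $x$, we have $c^{-1}\le T_x\le c$ and
$$
\pi\big(s(x)^{-1}hs(x)\big)^*\,T_x\,\pi\big(s(x)^{-1}hs(x)\big)=T_x
$$
for all $h$ in a fixed countable dense subset of $H$. Fix one such $x$. By strong continuity the identity holds for all $h\in H$, so $T_x$ satisfies \eqref{form} for $\pi$.

For general $\Hi$, the separable closed invariant subspaces form a directed family with union $\Hi$. The restriction of $\pi$ to each of them is unitarizable. The constant in \eqref{form} can be chosen independently of the subspace, as the closed span of a sequence of such subspaces is again of this kind. A pointwise limit of the corresponding invariant inner products, along an ultrafilter refining the order filter, is an equivalent invariant inner product on $\Hi$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i) $\Rightarrow$ (ii) is the theorem of Day and Dixmier, and (ii) $\Rightarrow$ (iii) is trivial. Suppose that $G$ is not amenable, and let $\epsilon>0$.

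A directed union of open amenable subgroups is amenable. Hence $G$ has a non-amenable open subgroup $H$ that is generated by a compact symmetric neighbourhood $U$ of the identity. Let $\ell$ be a length function witnessing (RD) for $G$. Then $\ell\le r\sup_U\ell$ on $U^r$. Moreover, $\|\lambda_H(f)\|\le\|\lambda_G(f)\|$ for $f\in C_c(H)$. It follows that the decay function of $H$ is polynomially bounded.

By Lemma \ref{volume}, the group $H$ has exponential growth. Theorem \ref{growth} therefore shows that it does not have the distance property. By Proposition \ref{triangular} and Lemma \ref{permanence}(ii), $G$ has a non-unitarizable representation of bound at most $1+\epsilon$. Thus (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $\mathcal U$ be the class of second countable locally compact groups that are either amenable or not unitarizable. We must show that $\mathcal D\subseteq\mathcal U$. The class $\mathcal U$ contains the amenable groups. It contains the discrete groups by Theorem \ref{discrete}, and the groups with (RD) by Theorem \ref{main}.

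Let $G$ be second countable and unitarizable. If $N$ is a closed normal subgroup with $N$ and $G/N$ in $\mathcal U$, then both groups are unitarizable by Lemma \ref{permanence}. Hence both are amenable, and so is $G$. Similarly, if $G$ is an increasing union of open subgroups in $\mathcal U$, then these subgroups are unitarizable and hence amenable, and again $G$ is amenable. Thus $\mathcal U$ has the closure properties defining $\mathcal D$.
\end{proof}

\begin{remark}\label{connected}
The quotient of a connected locally compact group by its amenable radical is a connected semisimple Lie group with trivial centre, and so has (RD) by \cite{CPS}. Hence $\mathcal D$ contains all second countable almost connected groups. The elementary groups of \cite{Wes} are built from profinite and discrete groups by extensions and increasing unions of open subgroups, so they lie in $\mathcal D$ by definition.
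\end{remark}

\section{Some questions}\label{sec:questions}

The main question left open is the general case of Dixmier's problem.

\begin{question}\label{general}
Is every unitarizable locally compact group amenable?
\end{question}

Our results restrict where a counterexample has to be sought.

\begin{proposition}
If Question \ref{general} has a negative answer, then there is a counterexample $Q$ that is second countable, totally disconnected, non-discrete and topologically characteristically simple. No non-amenable open subgroup of $Q$ has (RD).
\end{proposition}

\begin{proof}
Let $G$ be unitarizable and non-amenable. By Lemma \ref{permanence}(ii) we may assume that $G$ is compactly generated. Dividing by a compact normal subgroup, as in the Kakutani--Kodaira theorem, we may also assume that it is second countable.

Colin Reid and Wesolek \cite{RW} showed that a compactly generated locally compact group has a finite series of closed normal subgroups in which each factor is compact, discrete, or a chief factor. Some factor $Q$ of such a series for $G$ is non-amenable, and it is unitarizable by Lemma \ref{permanence}. It is not compact, and by Theorem \ref{discrete} it is not discrete. Hence it is a chief factor, and so is topologically characteristically simple. In particular it is either connected or totally disconnected. The first case is excluded by Theorem \ref{class} and Remark \ref{connected}. The last assertion follows from Theorem \ref{main} and Lemma \ref{permanence}(ii).
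\end{proof}

In Proposition \ref{example} the distance property comes from a large amenable normal subgroup. We do not know whether this is the only possible source.

\begin{question}
Can a non-trivial locally compact group with trivial amenable radical have the distance property?
\end{question}

A negative answer would settle Question \ref{general} positively, since one could divide a unitarizable group by its amenable radical.

Finally, we have no reason to think that the rate in Theorem \ref{growth} is optimal.

\begin{question}
Let $G$ be a compactly generated group with exponential growth and the distance property. Must its decay function grow exponentially?
\end{question}

A positive answer would extend Theorem \ref{main} to all groups with the Kunze--Stein property, that is, to all groups such that $L^p(G)$ acts boundedly by convolution on $L^2(G)$ for every $1\le p<2$.

\end{document}
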